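# Zero-energy weight and spin-glass order in disordered quantum Ising chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Chakravarty found numerically that the dynamical structure factor of a quantum Ising chain, with or without a three-spin term, acquires strong zero-energy weight when a binary field straddles two winding numbers. We determine this weight rigorously away from critical points, for couplings of either sign and without assuming a spectral gap. For any finite range and any ergodic disorder, there is an elastic line $\delta(\omega)$ if and only if the winding number of the disordered chain is one. Its weight is the Edwards–Anderson parameter, given by a Fredholm determinant. In the other two phases of the three-spin chain, the weight below energy $E$ is $E^{\kappa+o(1)}$, and we identify $\kappa$. Straddling turns out to be sufficient for zero-energy weight but not necessary. Two fields that each give a paramagnet can mix into a spin glass, whose mean correlation decays while its mean square does not.

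## I. Introduction

The transverse field Ising chain remains a free-fermion problem when a three-spin term is added [2]. The extended chain has gapped phases with winding numbers $n=0,1,2$, and it is frustrated for one sign of the new coupling. Wang and Chakravarty [1] computed its structure factor $S(k,\omega)$ for independent fields

$$
h_j=\begin{cases}h_L&\text{with probability }P,\\ h_S&\text{with probability }1-P,\end{cases}\qquad 0<h_S<h_L. \tag{1}
$$

They found strong weight near $\omega=0$ when the two fields belong to different winding numbers, and attributed it to Majorana modes bound to rare regions. They also reported a spin-glass transition for random nearest-neighbor couplings. Their evidence is numerical.

The fermionic phase diagram is well understood. The winding number of a disordered chain is fixed by the signs of the zero-energy Lyapunov exponents [3,4,5], a fact proved under a localization hypothesis by Graf and Shapiro [6]. Lieu, Lee and Knolle [4] gave numerical evidence that disorder inserts a phase with $n=1$ between $n=0$ and $n=2$, and can create edge modes in a trivial chain.

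Less is known about the spins, because $\sigma^x_j$ is a long string of fermions. Jones and Verresen [7] proved that a *pure* gapped chain has $\sigma^x$ order exactly when $n=1$, using Szegő's theorem. With disorder there are decay theorems for localized XY chains [8,9] and percolation methods for ferromagnets [10]. Yi and Wang [11] recently proved a general trade-off between order and disorder parameters in nearly gapped ensembles, which does not by itself locate the phases of a given Hamiltonian. For nearest-neighbor chains, the Griffiths power laws were obtained by strong-disorder renormalization [12,13,14]. We know of no earlier proof of the order criterion, the low-energy exponent or spin-glass order for the frustrated random chain.

The paper is organized as follows. Section II defines the model and the weight $W(E)$ below energy $E$.

In Section III we prove that $W(0)$ is the Edwards–Anderson parameter, and that it is positive exactly when $n=1$. This extends the $\sigma^x$ criterion of Ref. [7] to arbitrary ergodic disorder, including gapless phases.

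In Section IV we find the exact exponent of $W(E)$ in the nonmagnetic phases. The main tool is a sum rule that ties the spin matrix elements to the Majorana modes.

In Section V we prove the straddling rule of Ref. [1] at all noncritical $P$, replace it by a necessary and sufficient condition, and establish the spin-glass phase. Two technical tools are given in the appendices.

## II. The Hamiltonian

We allow any finite range $R$:

$$
H=-\sum_j h_j\sigma^z_j-\sum_j\sum_{r=1}^R\lambda_{rj}\,\sigma^x_j\sigma^z_{j+1}\cdots\sigma^z_{j+r-1}\sigma^x_{j+r}. \tag{2}
$$

The models of Ref. [1] are $R=1$ and $R=2$. The vectors $J_j=(h_j,\lambda_{1j},\dots,\lambda_{Rj})$ form a bounded stationary ergodic sequence, with $h_j>0$ and $|\lambda_{Rj}|$ bounded away from zero. The signs of the $\lambda_{rj}$ are arbitrary. We call the disorder *independent* if the $J_j$ are independent. Disorder averages carry an overbar, and $c,C$ denote positive constants.

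Write $\sigma_j=\sigma_j^x$. The ground-state autocorrelation defines a probability measure $\mu_j$, and we put

$$
\langle\sigma_j(t)\sigma_j\rangle=\int e^{-i\omega t}\mu_j(d\omega),\qquad W(E)=\overline{\mu_0([0,E])}. \tag{3}
$$

These refer to the infinite chain, obtained below as a limit of open chains. Thus $W(E)$ is the integral of $S(k,\omega)/(2\pi)^2$ over all $k$ and over $0\le\omega\le E$. For the open chain $[1,L]$ we also use the quantity studied in Ref. [1],

$$
\chi_{SG}=\sum_{j,l=1}^L\overline{\langle\sigma_j\sigma_l\rangle^2}.
$$

### A. Jordan–Wigner transformation

On a finite chain let $D_j=\prod_{l\le j}\sigma^z_l$, $a_j=D_{j-1}\sigma^x_j$ and $b_j=D_{j-1}\sigma^y_j$. Then

$$
H=-i\sum_{x,y}M_{xy}b_xa_y,\qquad M_{xx}=h_x,\quad M_{x,x+r}=-\lambda_{rx}. \tag{4}
$$

The matrix $M$ is upper triangular, and $\|M\|\le B$ for a constant $B$. Write $M=U|M|$, with $|M|=(M^TM)^{1/2}$. The ground state $|0\rangle$ is unique and obeys Wick's theorem with

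$$
\langle ib_xa_y\rangle=U_{xy},\qquad \langle a_xa_y\rangle=\langle b_xb_y\rangle=\delta_{xy}. \tag{5}
$$

The vectors $a_y|0\rangle$ are an orthonormal basis of the one-fermion states. In this basis the excitation energy is $2|M|$.

Conjugation by $\sigma_j$ reverses $b_x$ for $x\ge j$ and $a_y$ for $y>j$. It turns $M$ into a matrix $M'$ that differs from $M$ only within distance $R$ of $j$. Equivalently, $\sigma_jH\sigma_j=H+\mathcal V$, where $\mathcal V$ is a local quadratic operator with $\sigma_j\mathcal V\sigma_j=-\mathcal V$.

### B. Winding number and the infinite chain

Put $\Psi_x=(\psi_x,\dots,\psi_{x+R-1})^T$. The equation $M\psi=f$ reads

$$
\Psi_x=A_x\Psi_{x+1}+\frac{f_x}{h_x}e_1. \tag{6}
$$

Here $A_x$ has first row $(\lambda_{1x},\dots,\lambda_{Rx})/h_x$, ones just below the diagonal, and zeros elsewhere. Let $\gamma_1\ge\dots\ge\gamma_R$ be the Lyapunov exponents of $A_1\cdots A_\ell$. The chain is *noncritical* if none of them vanishes. Its *winding number* $n$ is the number of positive exponents. For a pure chain this is the usual count of zeros of $h-\sum_r\lambda_rz^r$ in the unit disk.

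**Lemma 1.** In a noncritical chain, almost surely, $M$ and $M^T$ are injective on $\ell^2(\mathbb Z)$, and both ranges contain every site vector $\delta_x$. The solutions of $M\psi=0$ that are square summable at $+\infty$ form a space of dimension $n$.

*Proof.* Oseledets' theorem [15] gives an invariant splitting $\mathbb R^R=E_x^+\oplus E_x^-$ with $\dim E_x^+=n$. Solutions in $E^+$ decay exponentially to the right and grow to the left, and those in $E^-$ do the opposite. The constants in these estimates, and the norms of the projections, grow subexponentially in $|x|$. This gives the last claim and the injectivity of $M$.

Split $e_1/h_y=v^++v^-$ at site $y$, and start Eq. (6) from $\Psi_y=v^-$ and $A_y\Psi_{y+1}=-v^+$. This produces a Green function with $MG=1$ and $|G(x,y)|\le C_ye^{-c|x-y|}$, where $C_y$ is subexponential. Injectivity of $M$ gives $GM=1$. The rows and columns of $G$ are square summable, so $\delta_x$ lies in both ranges. Since $M$ has dense range, $M^T$ is injective. ∎

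Put

$$
K=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad \operatorname{sgn}K=\begin{pmatrix}0&U\\U^T&0\end{pmatrix}.
$$

The finite-chain operators converge strongly to $K$, which has no kernel. Their polar factors therefore converge strongly to the orthogonal operator $U$, and the ground states converge to the state (5).

Let $\Omega$ be this state in its Fock representation, which is irreducible. Let $H_F\ge0$ be the second quantization of $2|M|$. Its kernel is spanned by $\Omega$.

On a finite chain $\sigma_j(t)\sigma_j=e^{itH}e^{-it(H+\mathcal V)}$. The Dyson series converges uniformly in the length of the chain, and each term has a limit. Hence the finite-chain measures converge weakly to $\mu_j$, and

$$
\langle\sigma_j(t)\sigma_j\rangle=\langle\Omega,e^{-it(H_F+\mathcal V)}\Omega\rangle. \tag{7}
$$

## III. The elastic line in the disordered chain

**Theorem 1.** Consider a noncritical chain with any range $R$ and ergodic disorder. Equation (9) below defines a stationary sequence $q_j\in[0,1]$, with mean $q$, that has the following properties.

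1. $\langle\sigma_j\sigma_l\rangle^2-q_jq_l\to0$ in mean as $l-j\to\infty$, and $\chi_{SG}/L^2\to q^2$.
2. $\mu_j(\{0\})=q_j$ almost surely, so $W(0)=q$.
3. $q>0$ if and only if $n=1$.

The proof occupies this section. It follows the operator approach to Szegő's theorem [16] and to the XY chain [17], with Lemma 1 taking the place of a spectral gap.

### A. The index

Put $T_{xy}=M_{x,y+1}$ and $V_{xy}=U_{x,y+1}$, so that $T=V|T|$. Let $\Theta_j$ project onto $[j,\infty)$, and set

$$
X_j=(1-\Theta_j)V\Theta_j,\qquad X_j'=\Theta_jV(1-\Theta_j).
$$

Delete the finitely many entries of $M$ that join the sites below $j$ to the rest. This gives $M_-\oplus M_+$. By Lemma 2 of Appendix A, its polar factor $U_-\oplus U_+$ differs from $U$ by a Hilbert–Schmidt operator. So $X_j$ and $X_j'$ are Hilbert–Schmidt, and $\Theta_jU\Theta_j$ is a compact perturbation of the partial isometry $U_+$.

Lemma 1 gives $\dim\ker M_+=n$. Also $\ker M_+^T=0$, because $M_+^T$ is lower triangular with nonzero diagonal. Thus $\Theta_jU\Theta_j$ has Fredholm index $n$. Removing its first column gives

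$$
\operatorname{ind}\Theta_jV\Theta_j=n-1. \tag{8}
$$

Define

$$
\alpha_j=\det(1-X_j^TX_j),\qquad \alpha_j'=\det(1-X_j'^TX_j'),\qquad q_j=\sqrt{\alpha_j\alpha_j'}. \tag{9}
$$

With $V_j=\Theta_jV\Theta_j$ acting on $\ell^2[j,\infty)$, orthogonality of $V$ gives $\alpha_j=\det V_j^TV_j$ and $\alpha'_j=\det V_jV_j^T$. By Eq. (8), all $\alpha_j$ vanish if $n>1$, and all $\alpha_j'$ vanish if $n=0$. If $n=1$, the two operators have the same eigenvalues with multiplicity, so $\alpha_j=\alpha'_j$. In every case

$$
\alpha_j\alpha_l'=q_jq_l,
$$

and $q=0$ unless $n=1$.

### B. Equal-time correlations

Since $\sigma_j\sigma_l=\prod_{x=j}^{l-1}(-ib_xa_{x+1})$, Wick's theorem gives $\langle\sigma_j\sigma_l\rangle=\pm\det V_I$, where $V_I$ is the restriction of $V$ to $I=[j,l)$. Hence

$$
\langle\sigma_j\sigma_l\rangle^2=\det\big(1-X_j^TX_j-X_l'^TX_l'\big)_I .
$$

The operator $X_j^TX_j$ is trace class, and its law relative to the site $j$ does not depend on $j$. As $l-j\to\infty$, it is therefore approximated in trace norm, in probability, by its restriction to the left half of $I$. The same holds for $X_l'^TX'_l$ and the right half.

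For $0\le Y,Y'\le1$ we have $|\det(1-Y)-\det(1-Y')|\le\|Y-Y'\|_1$. So the determinant differs from $\alpha_j\alpha_l'$ by a bounded quantity that tends to zero in probability.

For the open chain $[1,L]$, the squared correlation is $\det(1-ZZ^T)$, where $Z$ is the block of the finite-chain $V$ with rows in $I$ and columns outside $I$. Apply Lemma 2 with cuts at both ends of $[1,L]$, and with $Q$ the projection onto $[\delta L,(1-\delta)L]$. The right side of Eq. (A1) tends to zero in probability, by stationarity and the compactness noted after that lemma.

The infinite-chain $Z$ obeys $\|Z\|_2\le\|X'_j\|_2+\|X_l\|_2$, which is bounded in probability. So the finite and infinite squared correlations agree in mean up to $o(1)$, uniformly for $j,l$ in this window. Letting $\delta\to0$ and using the ergodic theorem for $q_j$ proves part 1.

### C. The weight at zero frequency

Conjugation by $\sigma_j$ sends $V$ to $V'=(1-2\Theta_j)V(1-2\Theta_j)$. The difference $V-V'=2(X_j+X_j')$ is Hilbert–Schmidt. This automorphism is therefore implemented on Fock space by a unitary $\Sigma$ (Appendix A), and $\Sigma^2$ is a scalar.

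The operators $\Sigma H_F\Sigma^*$ and $H_F+\mathcal V$ generate the same dynamics, so they differ by a constant. Conjugating once more, and using $\Sigma\mathcal V\Sigma^*=-\mathcal V$, shows that twice this constant is zero. By Eq. (7), $\mu_j$ is the spectral measure of $H_F$ in the vector $\Omega'=\Sigma^*\Omega$, which is the vacuum of $M'$.

Now $(V+V')/2$ is the block-diagonal part of $V$. Equation (A2) gives

$$
\mu_j(\{0\})=|\langle\Omega,\Omega'\rangle|^2=\det\left|\tfrac12(V+V')\right|=\sqrt{\alpha_j\alpha_j'}.
$$

This proves part 2.

### D. Positivity when n = 1

Index zero does not imply that $V_j$ is invertible. For a pure chain that step is Coburn's lemma [18], which needs translation invariance. We use the positivity of $|T|$ instead.

Suppose that $n=1$ and $q=0$. Then almost surely $V_j$ has a cokernel for every $j$. That is, there is a vector $u_j\ne0$ supported on $(-\infty,j)$ such that $v_j=Vu_j$ is supported on $[j,\infty)$. Only one entry of $T$ joins these supports, namely $T_{j,j-1}=h_j$. Therefore

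$$
0<\langle u_j,|T|u_j\rangle=\langle v_j,Tu_j\rangle=v_j(j)\,h_j\,u_j(j-1). \tag{10}
$$

So $v_j(j)\neq0$, and the $v_j$ are linearly independent.

For $l\ge0$, the map $\Theta_0V\Theta_l:\ell^2[l,\infty)\to\ell^2[0,\infty)$ has index $-l$. Its cokernel contains the $l+1$ vectors $v_0,\dots,v_l$, so it also has a kernel. A vector in that kernel is sent by $V$ entirely into $(-\infty,0)$. Thus $\|X_0\Theta_l\|=1$ for every $l$, which contradicts the compactness of $X_0$. This completes the proof of Theorem 1. ∎

## IV. Griffiths phases and the low-energy weight

From now on the disorder is independent. For $n=0$ define

$$
\Lambda(s)=\lim_{\ell\to\infty}\frac1\ell\ln\overline{\|A_1\cdots A_\ell\|^s},\qquad \kappa=\sup\{s>0:\Lambda(s)<0\}. \tag{11}
$$

The function $\Lambda$ is convex, with $\Lambda(0)=0$. It is negative for small $s>0$ because $\gamma_1<0$, so $0<\kappa\le\infty$. For $R=2$ and $n=2$, define $\Lambda$ and $\kappa$ in the same way from $(A_1\cdots A_\ell)^{-1}$.

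**Theorem 2.** In a noncritical chain with $n=0$ and any $R$, or with $n=2$ and $R=2$,

$$
\lim_{E\to0}\frac{\ln W(E)}{\ln E}=\kappa .
$$

If $\kappa=\infty$, this means that $W$ vanishes faster than any power. For $R=1$, Eq. (11) becomes the familiar condition $\overline{|\lambda/h|^\kappa}=1$ for the inverse dynamical exponent [13]. Theorems 1 and 2 together cover every noncritical three-spin chain.

We first take $n=0$. On any interval, finite or not, the inverse of $M$ has the entries

$$
G(x,y)=h_y^{-1}e_1^TA_x\cdots A_{y-1}e_1\quad(x\le y),
$$

and $G(x,y)=0$ for $x>y$. Put $g(x,y)=|G(x,y)|+|G(y,x)|$. For $0<s<\kappa$ we have $\overline{g(x,y)^s}\le Ce^{-c|x-y|}$. For each integer $p\ge1$ it follows that

$$
\|K^{-p}\delta_x\|\le Y_p(x):=\sum_{x_1,\dots,x_p}g(x,x_1)\cdots g(x_{p-1},x_p),\qquad \overline{Y_p(x)^{s/p}}<\infty. \tag{12}
$$

To get the moment bound, apply Hölder's inequality to each product. Then sum by subadditivity if $s\le p$, and by Minkowski's inequality otherwise.

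### A. Upper bound

By Theorem 1, $\Omega'$ is orthogonal to $\Omega$. Every other state of energy at most $2\epsilon$ contains a fermion with $|M|\le\epsilon$. So $\mu_0([0,2\epsilon])$ is at most the mean number of such fermions in $\Omega'$.

In the state $\Omega'$, a normalized mode $\psi$ has occupation

$$
\tfrac12\big(1-\langle U\psi,U'\psi\rangle\big)=\tfrac14\|(U-U')\psi\|^2,
$$

where $U'$ is the polar factor of $M'$. Lemma 2 with $Q=1_{|K|\le\epsilon}$ gives

$$
\mu_0([0,2\epsilon])^{1/2}\le C\sum_{|x|\le R}\|1_{|K|\le\epsilon}K^{-1}\delta_x\|\le C\epsilon^{p-1}\sum_{|x|\le R}Y_p(x).
$$

The left side is at most one, so its square is at most its power $s/p$ when $p\ge s$. Averaging gives $W(2\epsilon)\le C\epsilon^{s(1-1/p)}$. Letting $p\to\infty$ and $s\to\kappa$ proves the upper bound on $W$.

### B. A sum rule for the spin matrix elements

For the lower bound we must show that the spins couple to the low modes, although frustration can make individual matrix elements cancel. We work on the finite chain $[-L,L]$.

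Let $\Pi_x$ project onto the sites $\le x$, and put

$$
\eta_j(y)=\langle a_y\sigma_j\rangle,\qquad d_x=\langle D_x\rangle=\det(\Pi_xU\Pi_x),\qquad d_{-L-1}=1.
$$

The real vector $\eta_j$ is the one-fermion part of $\sigma_j|0\rangle$. Hence $\|\eta_j\|\le1$, and the finite-chain measure satisfies

$$
\mu_j([0,2\epsilon])\ge\|1_{|M|\le\epsilon}\,\eta_j\|^2. \tag{13}
$$

Equation (5) implies $(U\eta_j)(y)=i\langle b_y\sigma_j\rangle$. Up to a phase, $\sigma_j$ is the product of all $a_y$ with $y\le j$ and all $b_y$ with $y<j$. A product of distinct Majorana operators has zero expectation unless it has equally many $a$'s and $b$'s. Therefore:

- $\eta_j$ is supported on $y\le j$, with $\eta_j(j)=d_{j-1}$.
- $U\eta_j$ is supported on $y\ge j$, with $(U\eta_j)(j)=d_j$.

Since $M$ is upper triangular, $M\eta_l$ is supported on $y\le l$. For $j\ge l$, and by symmetry for all $j,l$,

$$
\langle\eta_j,|M|\eta_l\rangle=\langle U\eta_j,M\eta_l\rangle=\delta_{jl}\,h_jd_{j-1}d_j .
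$$

By induction all $d_j$ are positive. The $\eta_j$ with $j\le x$ thus form an $|M|$-orthogonal basis of the range of $\Pi_x$. For every vector $\psi$ we obtain the sum rule

$$
\Phi(x):=\sum_{j\le x}\frac{\langle\eta_j,\psi\rangle^2}{h_jd_{j-1}d_j}=\big\langle\Pi_x\psi,(\Pi_x|M|\Pi_x)^{-1}\Pi_x\psi\big\rangle. \tag{14}
$$

Let $M_x=\Pi_xM\Pi_x=M\Pi_x$. From $|M|^2/B\le|M|\le B$ we get

$$
B^{-1}\|\Pi_x\psi\|^2\le\Phi(x)\le B\,\|(M_x^T)^{-1}\Pi_x\psi\|^2. \tag{15}
$$

We also need a lower bound on $d_x$ that holds whatever lies to the right of $x$. Put $U_x=\Pi_xU\Pi_x$ and $X=(1-\Pi_x)U\Pi_x$. For $u$ in the range of $\Pi_x$,

$$
\|M_xu\|^2\le B\langle u,|M|u\rangle=B\langle U_xu,M_xu\rangle,
$$

so $\|M_xU_x^{-1}\|\le B$. Since $U_x^TU_x+X^TX=1$,

$$
d_x^{-2}=\det\big(1+(XU_x^{-1})^TXU_x^{-1}\big)\le\exp\big(B^2\|XM_x^{-1}\|_2^2\big).
$$

Now apply Lemma 2, taking as the unperturbed operator the chain $K_0$ cut just after $x$, and taking $Q=\Pi_xK_0^{-1}$. Sites to the right of the cut contribute nothing to Eq. (A1). A site $y$ to the left contributes at most $C\|K_0^{-2}\delta_y\|$. Hence

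$$
d_x^{-2}\le\exp\Big[C\Big(\sum_{x-R<y\le x}\ \sum_{y',y''\le x}g(y,y')g(y',y'')\Big)^2\Big]. \tag{16}
$$

Extend the sums to $-\infty$. The right side is then almost surely finite by Eq. (12), does not depend on $L$, and involves only the couplings at sites $\le x$.

### C. Rare regions

Assume $\kappa<\infty$. Take $\psi=G(\cdot,y)$ with $y\ge1$, so that $\|M\psi\|=1$. The vector $\Psi_1=A_1\cdots A_{y-1}e_1/h_y$ depends only on the sites $1,\dots,y$, which will form the rare region.

For $z\le0$ we have $\Psi_z=A_z\cdots A_0\Psi_1$. The inverses of the $A_z$ are bounded, so Eq. (15) gives $\Phi(0)\ge c_0|\Psi_1|^2$ with a constant $c_0>0$. It also gives

$$
\Phi(-N)\le B\rho_N^2|\Psi_1|^2,\qquad \rho_N=\sum_{z\le z'\le-N}\|A_z\cdots A_0\|\,|G(z,z')|.
$$

By the Cauchy–Schwarz inequality, $\rho_0$ has a finite moment of some small positive order. Thus $\rho_N\to0$ almost surely.

Choose $N$ large, and then use Eq. (16) for $-N\le x\le0$. We obtain an event $\mathcal E$ of probability at least $1/2$, depending only on sites $\le0$, on which $B\rho_N^2\le c_0/2$ and these $d_x$ exceed a fixed constant. Subtracting $\Phi(-N)$ from $\Phi(0)$ gives, on $\mathcal E$,

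$$
\max_{-N<j\le0}|\langle\eta_j,\psi\rangle|\ge c_1|\Psi_1|. \tag{17}
$$

None of $N$, $c_1$ and $\mathcal E$ depends on $y$, on $L$, or on the couplings at positive sites.

Splitting $\psi$ at $|M|=\epsilon$ and using Eq. (13), we also have

$$
|\langle\eta_j,\psi\rangle|\le\mu_j([0,2\epsilon])^{1/2}\|\psi\|+1/\epsilon .
$$

Put $t=2/(c_1\epsilon)$ and fix $\delta>0$. If $\mathcal E$ occurs, $|\Psi_1|\ge t$ and $\|\psi\|\le t^{1+\delta}$, then

$$
\sum_{-N<j\le0}\mu_j([0,2\epsilon])\ge\tfrac14c_1^2\,t^{-2\delta}.
$$

By Lemma 3 of Appendix B, we can choose $y=y(t)$ so that $|\Psi_1|\ge t$ has probability at least $t^{-\kappa-o(1)}$. This event is independent of $\mathcal E$. By Eq. (12), the probability that $\|\psi\|>t^{1+\delta}$ is at most $Ct^{-s(1+\delta)}$, which is negligible in comparison when $s$ is close to $\kappa$.

Now average and let $L\to\infty$. Lower bounds on the mass of a closed set survive weak limits, so

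$$
N\,W(2\epsilon)\ge t^{-\kappa-2\delta-o(1)}.
$$

Letting $\delta\to0$ proves Theorem 2 for $n=0$. Only one-fermion states were used, so they alone attain the exponent. This supports the interpretation given in Ref. [1].

### D. The phase n = 2

For $R=2$ the matrix $T$ is tridiagonal. By Eq. (7), $\mu_j$ depends only on $T$ and on the position of the cut between $j-1$ and $j$. The reflection $T_{xy}\to T_{-x,-y}$ maps cuts to cuts, so it preserves $W$.

The reflected chain has the independent couplings $(-\lambda_{2,-x},\lambda_{1,-x},-h_{-x})$. Negative fields are removed by $b_x\to-b_x$, which changes neither $\mu_j$ nor the transfer matrices. The new transfer matrices are $A_{-x}^{-1}$ with the two coordinates exchanged. So $n=2$ is mapped to $n=0$, and the proof of Theorem 2 is complete. ∎

## V. Disorder in the three-spin chain

### A. Binary field

**Theorem 3.** Let $R=2$, with uniform nonzero $\lambda_1,\lambda_2$ and the field (1), where $0<P<1$.

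(a) At a noncritical $P$ with $n=0$, the exponent $\kappa$ is finite if and only if some periodic arrangement of $h_S$ and $h_L$ has a positive Lyapunov exponent. For $n=2$ the same holds with "negative."

(b) Suppose the two pure chains are noncritical and have different winding numbers. Then the critical values of $P$ are isolated in $(0,1)$. At every other $P$, either $W(0)>0$, or $W(E)=E^{\kappa+o(1)}$ with $\kappa<\infty$.

(c) If $h_S<|\lambda_2|<h_L$, then $W(0)>0$ on an open interval around

$$
P_*=\frac{\ln(|\lambda_2|/h_S)}{\ln(h_L/h_S)}.
$$

This includes every pair of fields with winding numbers $2$ and $0$, neither of which is magnetic.

(d) There are parameters for which $W(0)>0$, although every uniform field in $[h_S,h_L]$ gives a gapped chain with $n=0$.

Part (b) is the straddling rule, and part (d) shows that its converse is false. Part (a) gives the exact replacement in the nonmagnetic phases: all periodic arrangements must be tested, not just the two uniform ones.

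*Proof.* Write $A(h)$ for the transfer matrix at field $h$, and put $\Delta=\operatorname{diag}(1,0)$. Then

$$
A(h')=\big[1+(h/h'-1)\Delta\big]A(h). \tag{18}
$$

A probability measure on directions that is invariant under both $A(h_S)$ and $A(h_L)$ is invariant under $\operatorname{diag}(h_S/h_L,1)$. It must therefore be carried by the two axes. But $A(h)$ maps the second axis to the first, and maps the first off both axes. So no such measure exists, and Furstenberg's theorem [19] gives $\gamma_1>\gamma_2$.

A simple top exponent is real analytic in the probabilities of the matrices [20]. Also

$$
\gamma_1+\gamma_2=\overline{\ln(|\lambda_2|/h)}. \tag{19}
$$

Hence both exponents are analytic for $0<P<1$.

(a) Let $n=0$. If a word of length $\ell$ and probability $w$ has a transfer matrix of spectral radius $\rho>1$, then $\Lambda(s)\ge(\ln w+s\ln\rho)/\ell$. So $\kappa<\infty$.

Conversely, suppose every word has spectral radius at most one. The Berger–Wang theorem [21] says that the maximal growth rates of norms and of spectral radii agree. Hence $\Lambda\le0$ everywhere, and convexity forces $\kappa=\infty$. For $n=2$, use the inverse matrices.

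(b) One of the pure chains has winding number $0$ or $2$. Some positive or negative power of its transfer matrix is then a contraction, so both exponents are nonzero near the corresponding end of $(0,1)$. By analyticity their zeros are isolated.

At a noncritical $P$ with $n=1$, Theorem 1 applies. Otherwise one of the two uniform arrangements has winding number different from $n$, and part (a) and Theorem 2 apply.

(c) By Eq. (19), $\gamma_1=-\gamma_2>0$ at $P_*$. So $n=1$ near $P_*$. For a pure chain, Eq. (19) shows that $n=2$ requires $h<|\lambda_2|$ and that $n=0$ requires $h>|\lambda_2|$. The use of the line $\gamma_1+\gamma_2=0$ follows Ref. [4].

(d) Suppose $\lambda_2<0$ and $\lambda_1^2<4h|\lambda_2|$. In the norm

$$
|v|^2=hv_1^2-\lambda_1v_1v_2-\lambda_2v_2^2, \tag{20}
$$

the matrix $A(h)$ is $\sqrt{|\lambda_2|/h}$ times a rotation by $k$, where $\cos k=\lambda_1/(2\sqrt{h|\lambda_2|})$. The rank-one projection $\Delta$ has norm $1/\sin k$.

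Take $\lambda_2=-1$ and $\lambda_1=2\cos k$, with $0<k<\pi/6$ and $k/\pi$ irrational. Begin with $h_S=1$, and choose $h_L$ so that $\theta=1-1/h_L>4\sin^2k$.

By Eq. (18), the transfer product consists of factors $1-\theta\Delta$ separated by rotations through $mk$, where $m$ is geometric with mean $1/P$. As $P\to0$ these angles become uniform modulo $2\pi$, since their nontrivial Fourier coefficients tend to zero. Uniformly in the incoming direction, the mean logarithmic growth per factor therefore tends to the average of $\ln|(1-\theta\Delta)v|$ over the unit circle. In terms of the singular values $s_1,s_2$ of $1-\theta\Delta$, this average is

$$
\ln\frac{s_1+s_2}{2}=\frac12\ln\Big(1-\theta+\frac{\theta^2}{4\sin^2k}\Big)>0 .
$$

So $\gamma_1>0$ for small $P$, and $\gamma_2<0$ by Eq. (19).

Fix such a $P$. The exponents of independent products of invertible $2\times2$ matrices are continuous in the matrices [22], so $n=1$ persists for $h_S$ slightly above $1$. For every uniform $h>1$, however, both eigenvalues of $A(h)$ have modulus $h^{-1/2}<1$. ∎

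The three-spin example of Ref. [1] has $\lambda_1=0.4$, $\lambda_2=-1$, $h_L=1.6$, $h_S=0.1$ and $P=0.95$. The norm (20) at $h=h_L$ has $\sin k>0.98$, so Eq. (18) gives

$$
\gamma_1\le-\tfrac12\ln1.6+0.05\ln17<0 .
$$

Thus $n=0$. The mean matrix $\overline A$ has determinant $\overline{1/h}=1.09375>1$. Since $\overline{\|A_1\cdots A_\ell\|}\ge\|\overline A^{\,\ell}\|$, we get $\Lambda(1)>0$ and $\kappa<1$. The peak seen there is therefore a true divergence, $W(E)/E\to\infty$, with no elastic part.

### B. Spin glass phase

A positive limit of $\chi_{SG}/L^2$ also occurs in a ferromagnet. To identify a spin glass we must show that the signs of the correlations are disordered.

**Theorem 4.** Let $R=2$ and $n=1$, with independent, noncritical disorder. Suppose the convex hull of the support of $A_0$ contains two matrices whose eigenvalues are nonreal and have different arguments in $(0,\pi)$. Then, as $r\to\infty$,

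$$
\overline{\langle\sigma_0\sigma_r\rangle}\to0,\qquad \overline{\langle\sigma_0\sigma_r\rangle^2}\to q^2>0 .
$$

By Wiener's lemma, the elastic line then contains no Bragg peak.

*Proof.* The second limit follows from Theorem 1 and mixing. For the first, let $\tilde J$ be obtained from $J$ by independently resampling finitely many sites. By Lemma 2 and Eq. (A2), the new vacuum $\tilde\Omega$ lies in the Fock space of $\Omega$ and has a definite fermion parity $\zeta=\pm1$.

*Step 1: the parity fixes the relative sign of distant spins.* The operator $\sigma_j\sigma_l$ anticommutes with each of its Majorana factors. Multiply it by the Fock parity operator. As $j\to-\infty$ and $l\to\infty$, the product eventually commutes with any given Majorana operator. By irreducibility, its weak limit points are scalars. Comparing its expectations in $\Omega$ and $\tilde\Omega$ gives

$$
\langle\sigma_j\sigma_l\rangle_{\tilde J}-\zeta\,\langle\sigma_j\sigma_l\rangle_J\to0. \tag{21}
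$$

*Step 2: the parity is the sign of a Wronskian.* First change a single site $x$. Only row $x$ of $M$ changes, so by Lemma 1 we can write $\tilde M=\Xi M$ with $\Xi-1$ bounded and of rank at most one. Moreover $\det\Xi=(\tilde M\psi)_x$, where $\psi=G(\cdot,x)$.

The operator $Z=\tilde U^T\Xi U$ is a compact perturbation of the identity and satisfies $Z|M|=|\tilde M|$. If $Z^Tu=-\beta u$ with $\beta\ge0$, then $|\tilde M|u=-\beta|M|u$, which forces $u=0$. Hence $U^T\tilde U(1-t+tZ)$ is invertible for $0\le t\le1$.

Along a path of invertible compact perturbations of the identity, the number of negative eigenvalues keeps its parity. This is the invariance of the Leray–Schauder degree. The path runs from $U^T\tilde U$ to $U^T\Xi U$, so $\zeta=\operatorname{sgn}\det\Xi$.

Let $v$ span $E_x^-$ and let $u$ span $E_{x+1}^+$. Neither line depends on the site $x$. We have $\Psi_x\propto v$ and $\Psi_{x+1}\propto u$, with

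$$
\Psi_x-A_x\Psi_{x+1}=\frac{e_1}{h_x},\qquad \Psi_x-\tilde A_x\Psi_{x+1}=\frac{\det\Xi}{\tilde h_x}\,e_1 .
$$

Taking determinants with $v$ gives

$$
\det\Xi=\frac{\tilde h_x\det(v,\tilde A_xu)}{h_x\det(v,A_xu)}.
$$

If $v\propto e_1$, this still holds, because both sides equal $\tilde h_x/h_x$.

Now change the sites $1,\dots,\ell$ one at a time. We find that $\zeta$ is the relative sign, before and after, of

$$
\det(v,A_1\cdots A_\ell u),\qquad v\in E_1^-,\quad u\in E_{\ell+1}^+. \tag{22}
$$

*Step 3: both signs occur.* Suppose that $\zeta=1$ almost surely, for every $\ell$. Then for almost every choice of the couplings outside $[1,\ell]$, expression (22) does not take both signs on the support of $(A_1,\dots,A_\ell)$. It is affine in each $A_x$, so it does not take both signs on the product of the convex hulls either.

Let $A(t)$ be the segment joining the two matrices in the hypothesis. Its eigenvalues stay nonreal, because $A_{11}^2+4A_{12}<0$ is a convex condition. Let $k(t)\in(0,\pi)$ be their argument. Then $\det(v,A(t)^\ell u)$ is a nonvanishing continuous multiple of $\sin(\ell k(t)+\varphi(t))$. The net change of $\varphi$ along the segment is bounded uniformly in $u$ and $v$. Since $k(0)\ne k(1)$, both signs occur for large $\ell$, a contradiction.

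*Step 4: a zero–one law.* Suppose the mean correlation does not tend to zero. By stationarity we can choose $j\to-\infty$ and $l\to\infty$ so that $\langle\sigma_j\sigma_l\rangle$ converges weakly in $L^2$ to a function $f(J)$ with $\overline f\ne0$. Equation (21) gives $f(\tilde J)=\zeta f(J)$ almost surely.

Let $\tau$ be the shift. Both $f^2$ and $f\cdot(f\circ\tau)$ are unchanged by finite resampling, so they are constant by Kolmogorov's zero–one law. Thus $f\circ\tau$ is a constant multiple of $f$, and taking means shows that $f\circ\tau=f$. By ergodicity $f$ is a nonzero constant. Then $\zeta=1$ almost surely, which contradicts Step 3. ∎

For the binary field of Theorem 3, the hypothesis holds whenever $\lambda_2<0$ and $\lambda_1^2<4h_L|\lambda_2|$. One takes $A(h_L)$ and $A(h)$ with $h$ slightly below $h_L$. This covers the example in Theorem 3(d).

It also covers every pair of fields with winding numbers $2$ and $0$ when $\lambda_2<0$, since then $|\lambda_1|<2|\lambda_2|$ and $|\lambda_2|<h_L$. In these cases a random transverse field alone creates a spin glass, with no randomness in the exchange couplings.

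Finally consider the spin-glass model of Ref. [1], with $h=1$, $\lambda_2=-0.3$, and $\lambda_{1j}$ uniform on $[\lambda_1-\delta J,\lambda_1+\delta J]$. Here $\gamma_1+\gamma_2=\ln0.3<0$. By Theorem 1, $\chi_{SG}/L^2$ has a positive limit if $\gamma_1>0$ and tends to zero if $\gamma_1<0$. By Theorem 4, the ordered phase is a spin glass whenever the range of $\lambda_{1j}$ meets $(-2\sqrt{0.3},2\sqrt{0.3})$.

To bound the transition, take $\psi=G(\cdot,y)$. The ratios $r_x=\psi_x/\psi_{x+1}$ obey $r_x=\lambda_{1x}+\lambda_2/r_{x+1}$, with $r_{x+1}$ independent of $\lambda_{1x}$. The mean of $\ln|u|$ over an interval of length $2\delta J$ is smallest when the interval is centered at zero. Therefore

$$
\gamma_1\ge\ln\delta J-1 .
$$

The chain is thus ordered for all $\delta J>e\approx2.72$, whatever the value of $\lambda_1$. The estimate $\delta J_c\approx4$ of Ref. [1] cannot be the transition point of the infinite chain with the stated distribution.

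For $\lambda_1=0$ we also have $\overline{\psi_x^2}=\tfrac13(\delta J)^2\,\overline{\psi_{x+1}^2}+0.09\,\overline{\psi_{x+2}^2}$. So $\Lambda(2)<0$, and hence $\gamma_1<0$, when $(\delta J)^2<2.73$. In this case every transition lies in $1.65<\delta J\le e$.

## VI. Conclusion

Away from critical points, the zero-energy weight of the disordered three-spin chain is determined by its zero-energy transfer matrices. For winding number one there is an elastic line whose weight is the Edwards–Anderson parameter. For winding numbers zero and two, the weight below $E$ is $E^{\kappa+o(1)}$.

The straddling rule of Ref. [1] follows, apart from isolated critical values of $P$. Its converse fails, and in the frustrated chain a mixture of two nonmagnetic fields can be a spin glass.

We have not treated the critical points themselves, and so have not addressed the distribution of Majorana pair sizes found there in Ref. [1]. Logarithmic corrections to Theorem 2, the momentum dependence of the inelastic weight, and the inelastic exponent in the ordered phase are also left open.

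## Appendix A: Changing the couplings at finitely many sites

The next lemma uses the Sylvester equation, as in the perturbation theory of spectral subspaces and polar factors [23]. We set $\operatorname{sgn}0=0$ and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. When $K$ acts on $\delta_x$, the index $x$ includes the label $a$ or $b$.

**Lemma 2.** Let $K$ and $K'=K+F$ be bounded and self-adjoint, with $K$ injective. Suppose $F$ has nonzero entries only in a finite set $\Gamma\times\Gamma$, and that $\delta_x$ is in the range of $K$ for $x\in\Gamma$. Put $E_\pm=1_{\pm K>0}$. Then for every bounded $Q$,

$$
\|Q(\operatorname{sgn}K-\operatorname{sgn}K')\|_2\le2\|F\|\sum_{x\in\Gamma}\sum_\pm\sup_{\beta\ge0}\|Q(|K|+\beta)^{-1}E_\pm\delta_x\|. \tag{A1}
$$

*Proof.* Put $E'=1_{K'\le0}$ and $X=E_+E'$. Then $|K|X+X|K'|=-E_+FE'$. Since $e^{-t|K|}\to0$ strongly,

$$
X=-\int_0^\infty e^{-t|K|}E_+FE'e^{-t|K'|}\,dt
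$$

as a weak integral. Write $F=\sum_{x\in\Gamma}\delta_x(F\delta_x)^T$. The contribution of $x$ to $QX$ has squared Hilbert–Schmidt norm

$$
\int\|Q(|K|+\beta)^{-1}E_+\delta_x\|^2\,\nu_x(d\beta).
$$

Here $\nu_x$ is the spectral measure of $|K'|$ in the vector $E'F\delta_x$, and its mass is at most $\|F\|^2$. The integrals converge because $\|K^{-1}\delta_x\|<\infty$.

The same estimate holds for $E_-1_{K'\ge0}$. To finish, write

$$
\operatorname{sgn}K-\operatorname{sgn}K'=E_+(1-\operatorname{sgn}K')-E_-(1+\operatorname{sgn}K').
$$

The factors $1\mp\operatorname{sgn}K'$ have norm at most $2$ and are supported on $\pm K'\le0$. ∎

The vectors $(|K|+\beta)^{-1}E_\pm\delta_x$ depend continuously on $\beta\in[0,\infty]$, so they form a compact set. The supremum in Eq. (A1) is therefore finite. It tends to zero when $Q$ projects onto sites farther and farther from $x$.

We also use the standard description of two equivalent vacua [24,17]. Let $U$ and $U'$ be orthogonal, with $U-U'$ Hilbert–Schmidt. Then $U^TU'$ splits into three parts:

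- a fixed subspace;
- an eigenspace for $-1$, with orthonormal basis $f_1,\dots,f_d$;
- rotations by angles $\theta_m$ in planes $(u_m,u'_m)$, with $\sum_m\theta_m^2<\infty$.

Write $a(u)=\sum_yu_ya_y$. With the planes suitably oriented, the vacuum of $U'$ is the vector

$$
\Omega'=\prod_m\Big[\cos\frac{\theta_m}2+\sin\frac{\theta_m}2\,a(u_m)a(u_m')\Big]\,a(f_1)\cdots a(f_d)\,\Omega .
$$

In particular, a Bogoliubov automorphism that carries one vacuum to the other is unitarily implemented. The operators $a(\cdot)$ in this formula create orthogonal fermion modes, so

$$
|\langle\Omega,\Omega'\rangle|^2=\det\left|\tfrac12(U+U')\right|,\qquad \text{parity of }\Omega'=(-1)^d. \tag{A2}
$$

## Appendix B: The probability of a rare region

The following is a logarithmic form of Kesten's tail estimate [25], without nondegeneracy assumptions. The reduction to irreducible blocks follows Feng and Käenmäki [26].

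**Lemma 3.** If $n=0$ and $\kappa<\infty$, then as $t\to\infty$,

$$
\sup_{y\ge1}\operatorname{Prob}\big(|A_1\cdots A_{y-1}e_1|/h_y\ge t\big)\ge t^{-\kappa-o(1)}.
$$

*Proof.* The vectors $A_{\ell+1}\cdots A_{\ell+r}e_1$, for $0\le r<R$, are the columns of a bounded triangular matrix with unit diagonal. Hence

$$
\|A_1\cdots A_\ell\|\le C\max_{0\le r<R}|A_1\cdots A_{\ell+r}e_1|,
$$

and it suffices to prove the bound for matrix norms.

Choose a basis in which the support of $A_0$ is block triangular, with irreducible diagonal blocks. Each block of a product of length $\ell$ is a sum of polynomially many terms. Each term consists of at most $R$ independent strings of diagonal blocks, joined by fewer than $R$ bounded factors. So $\Lambda$ is the maximum of the corresponding functions for the diagonal blocks.

One block $\hat A$ therefore has $\hat\Lambda(\kappa)=0$ and $\hat\Lambda<0$ on $(0,\kappa)$. By convexity, $\hat\Lambda(s)>0$ for $s>\kappa$. Its products are thus unbounded, and

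$$
f(t)=\sup_\ell\operatorname{Prob}\big(\|\hat A_1\cdots\hat A_\ell\|\ge t\big)
$$

is positive and nonincreasing.

By irreducibility, the images of any nonzero vector under words of length less than $R$ span the whole block. Compactness then gives $c>0$ such that, for all unit vectors $u,v$,

$$
\sum_{m=0}^{R-1}\operatorname{Prob}\big(|\langle u,\hat A_1\cdots\hat A_mv\rangle|\ge c\big)\ge c.
$$

Insert such a word between two independent products. Take for $u$ the top right singular vector of the first product, and for $v$ the top left singular vector of the second. This gives

$$
R\,f(ctt')\ge c\,f(t)f(t').
$$

By Fekete's lemma, $-\ln f(t)/\ln t$ has a limit $\alpha$. If $\alpha>\kappa$, the moments of order $s\in(\kappa,\alpha)$ would be bounded uniformly in $\ell$, contradicting $\hat\Lambda(s)>0$. So $\alpha\le\kappa$. ∎
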